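\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\Ain}{A_{in}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Reconstruction of rough inclusions]{Stability and discretization for the reconstruction of rough inclusions by boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
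We study the determination of an inclusion in a conducting or elastic body from measurements on an arbitrarily small part of its boundary. In any dimension, we prove a stability estimate of single logarithmic type, which is the best possible type, for Lipschitz inclusions and for many rougher ones. When the two materials are known, one of the two inclusions being compared may be an arbitrary measurable set. The proof erases the discrepancy between the coefficients one ball at a time, and controls each step by the H\"older continuity of the direct problem. It follows that a least squares problem with finitely many data, on a grid whose size is a power of the noise level, recovers the inclusion at a logarithmic rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the inverse inclusion problem. A body occupies a bounded domain $\Omega\subset\R^N$, $N\geq2$, and contains an unknown compact region $D$ made of a different material. In the simplest model the body has conductivity $\sigma_D=1+(k-1)\chi_D$, with $0<k\neq1$, and a voltage $g$ generates the potential $u$ solving
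\begin{equation}\label{model}
\left\{\begin{array}{ll}
\mathrm{div}(\sigma_D\nabla u)=0&\text{in }\Omega\\
u=g&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Voltages are applied, and currents are measured, on an open portion $\Sigma$ of $\partial\Omega$. The data thus consist of the \emph{local Dirichlet-to-Neumann map} $\Lambda_{\sigma_D}$, known up to a \emph{noise level} $\varepsilon$. Together with \eqref{model} we treat variable and anisotropic conductivities and the system of linear elasticity.

Isakov \cite{Isa} proved uniqueness for Lipschitz inclusions with connected complement. Alessandrini and Di Cristo \cite{AD} obtained stability, with modulus $|\log\varepsilon|^{-\eta}$, for inclusions of class $C^{1,\alpha}$. By the examples in \cite{DR}, such a modulus cannot be improved, apart from the value of $\eta$, even for much smoother inclusions. The method of \cite{AD} compares singular solutions with those of a flat interface. Its extensions to local data \cite{DiC}, to anisotropic media \cite{FS} and to elasticity \cite{ADMR,MR} likewise require at least $C^{1,\alpha}$ boundaries. Below this regularity there are results for planar conductors with full data \cite{CFR}, which rest on quasiconformal maps, and for polygons and polyhedra \cite{BF,ABFV,Dai}, which depend on finitely many parameters. To our knowledge, for $N\geq3$ logarithmic stability has remained open in the Lipschitz class of Isakov's theorem.

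A related difficulty arises in reconstruction. The estimates above need both inclusions to be regular, whereas the minimizer of a discrete functional has no uniform regularity. For the total variation schemes of \cite{Ron08,FeR} one knows convergence to \emph{some} coefficient matching the data. This does not identify the limit when $N\geq3$, and for merely measurable conductivities a counterexample to uniqueness is given in the recent preprint \cite{OAI}. The convergence theorems for monotonicity based methods in \cite{GS,HM,GHX} are qualitative.

We therefore ask whether the logarithmic estimate holds for rough inclusions, and whether it is enough that one of the two satisfies a geometric condition. Both answers are affirmative. In the model case, if $D_1$ and $D_2$ are Lipschitz inclusions with connected complements whose data differ by at most $\varepsilon$, then
\begin{equation}\label{intro1}
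d_H(\partial D_1,\partial D_2)\leq C|\log\varepsilon|^{-\eta},
\end{equation}
where $d_H$ is the Hausdorff distance. If $D$ is such an inclusion and $E\subset\Omega$ is \emph{any measurable set} with $\|\Lambda_{\sigma_E}-\Lambda_{\sigma_D}\|\leq\varepsilon$, then
\begin{equation}\label{intro2}
|E\triangle D|\leq C|\log\varepsilon|^{-\eta}.
\end{equation}
The general statements are Theorems~\ref{hausthm} and \ref{mainthm}. For \eqref{intro2} we only need the complement of $D$ to be a John domain. In \eqref{intro1} the coefficients inside the inclusions may be unknown, measurable and anisotropic, and they are constrained only near the interfaces. Theorem~\ref{discretethm} deduces the rate \eqref{intro2} for a discrete problem in which the grid size and the number of measurements are powers of $\varepsilon$.

Our starting point is an idea used by Di Donato and Rondi \cite{DDR} in inverse scattering, following \cite{Ron08,FeR}. By Meyers' theorem the data depend in a H\"older way on the coefficients, measured in $L^1$. Hence a coefficient can be replaced by a more convenient one at the price of a fixed power of the error, however ill-posed the inverse problem is. In \cite{DDR} this replacement is made once, on the true coefficient, to discretize it. We make it repeatedly, on the competitor. Suppose that the competitor agrees with the background in a small ball, where the two Green operators are $\varepsilon$-close. We show that it is $\varepsilon^{\alpha}$-close to the background, in $L^1$, on the doubled ball, and we replace it by the background there. Unique continuation, which was not available for the rough coefficient, then carries the closeness of the Green operators to the doubled ball. The result is a scale invariant three spheres inequality for the coefficient, Theorem~\ref{stepthm}. A point at distance $h$ from the inclusion is reached in about $|\log h|$ steps, and this is why a single logarithm appears. We never use the behavior of solutions at the interface.

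The $L^1$ estimate in each step combines known tools. These are the energy inequalities of \cite{KSS,Ike98}, the localized potentials of \cite{Geb,HU}, and the duality argument of \cite{RS} for quantitative Runge approximation. For elastic materials that are not ordered we isolate the shear modulus by gradients of harmonic functions, as is done for the linearized problem in \cite{Ike90}.

The paper is organized as follows. Section~\ref{prelsec} fixes the setting and recalls the results we rely on. Section~\ref{propsec} is devoted to the propagation of smallness for the coefficient. The stability estimates are proved in Section~\ref{stabsec} and applied to reconstruction in Section~\ref{approxsec}.

\section{Notation and preliminaries}\label{prelsec}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and $B_r=B_r(0)$. The letters $C$, $c$, $b$, $\nu$, $\eta$ and $\alpha\in(0,1)$ stand for positive constants that may change from line to line. They depend only on the \emph{a priori data}, that is, on the objects $\Omega$, $\tO$, $B_*$, $\lambda_0$, $\lambda_1$, $A$, $\Ain$, $\kappa$, $r_0$, $J$ and $q$ introduced below.

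\subsection{Tensors and boundary measurements}
Two cases are treated together.
\begin{itemize}
\item[(C)] Conductivity: $u$ is scalar, $\E u=\nabla u$ and $\X=\R^N$.
\item[(E)] Elasticity: $u$ is $\R^N$-valued, $\E u=(\nabla u+\nabla u^T)/2$ and $\X$ is the space of symmetric $N\times N$ matrices.
\end{itemize}
A field $R$ on $\R^N$ is \emph{rigid} if $\E R=0$. Let $U$ be a bounded Lipschitz domain, $U_0\subset U$ a ball, and $R$ the $L^2(U_0)$-projection of $w$ on rigid fields. The inequalities of Poincar\'e and Korn give
\begin{equation}\label{korn}
\|w-R\|_{H^1(U)}\leq C(U,U_0)\|\E w\|_{L^2(U)}.
\end{equation}

Fix $0<\lambda_0\leq\lambda_1$. A \emph{tensor} is a measurable function $\sigma$ on $\R^N$ whose values are symmetric linear maps of $\X$ with $\lambda_0\leq\sigma\leq\lambda_1$. Its pointwise operator norm is $\|\sigma\|$. A \emph{$\sigma$-solution} in an open set $U$ is a field $u\in H^1_{loc}(U)$ with $\int\sigma\E u\cdot\E\zeta=0$ for all $\zeta\in C^\infty_0(U)$. In case (E), $\sigma$ is \emph{isotropic} if $\sigma\xi=2\mu_\sigma\xi+\lambda_\sigma(\tr\xi)I$. We call a tensor \emph{regular} if it is Lipschitz, in case (C), or isotropic with moduli in $C^{1,1}(\R^N)$, in case (E).

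We fix a regular tensor $A$, the \emph{background}, a tensor $\Ain$ which is regular or constant, and $\kappa>0$.

\begin{defi}\label{sided}
A tensor $\sigma$ is \emph{one-sided} with respect to a tensor $A'$ on a set $U$ if, with a single choice of sign on $U$, one of the following holds.
\begin{enumerate}[(a)]
\item $\pm(\sigma-A')\geq0$ a.e.\ in $U$.
\item We are in case (E), $A'$ is constant and isotropic, $\sigma$ is isotropic in $U$, and $\pm(\mu_\sigma-\mu_{A'})\geq\kappa\|\sigma-A'\|$ a.e.\ in $U$.
\end{enumerate}
\end{defi}
This property passes to subsets of $U$. It is also preserved if $\sigma$ is replaced by $A'$ on any measurable set.

Let $\Omega\subset\tO$ be bounded Lipschitz domains and let $B_*=B_{r_*}(x_*)$ be a ball compactly contained in $\tO\setminus\overline\Omega$. The accessible boundary is $\Sigma=\partial\Omega\cap\tO$. By pushing a small piece of $\partial\Omega$ outwards, one can choose $\tO$ so that $\Sigma$ lies in any given nonempty open subset of $\partial\Omega$. We call $\M$ the class of tensors equal to $A$ outside $\Omega$. We set $V=H^1_0(\tO)$, with norm $\|v\|_V=\|\E v\|_{L^2}$.

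For $\sigma\in\M$ and $g\in V$, let $u_\sigma^g\in g+H^1_0(\Omega)$ be the $\sigma$-solution in $\Omega$. The local Dirichlet-to-Neumann map is the symmetric form
$$\Lambda_\sigma(g,g')=\int_\Omega\sigma\E u^g_\sigma\cdot\E g',\qquad g,g'\in V.$$
It depends only on the traces of $g$ and $g'$ on $\partial\Omega$, which vanish outside $\Sigma$. We denote by $\|\Lambda_\sigma-\Lambda_{\sigma'}\|$ the norm as a bilinear form on $V$. By the trace theorem it is controlled by the usual $H^{1/2}$-$H^{-1/2}$ norm. We have
\begin{equation}\label{ident1}
(\Lambda_\sigma-\Lambda_{\sigma'})(g,g')=\int_\Omega(\sigma-\sigma')\E u_\sigma^g\cdot\E u_{\sigma'}^{g'}.
\end{equation}

The \emph{Green operator} $G_\sigma:V'\to V$ is defined by $\int\sigma\E G_\sigma F\cdot\E\zeta=\langle F,\zeta\rangle$ for all $\zeta\in V$. For $\varphi\in L^2(\tO,\X)$ we put $\langle\E^*\varphi,\zeta\rangle=\int\varphi\cdot\E\zeta$ and $K_\sigma\varphi=\E G_\sigma\E^*\varphi$. The operator $K_\sigma$ is self-adjoint on $L^2(\tO,\X)$, its norm is at most $1/\lambda_0$, and
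\begin{equation}\label{resolvent}
K_\sigma-K_{\sigma'}=K_\sigma(\sigma'-\sigma)K_{\sigma'}.
\end{equation}
We often use the following fact, for open sets $U\subset\tO$ and arbitrary $F\in V'$:
\begin{equation}\label{difference}
\text{if }\sigma=\sigma'=A\text{ in }U,\text{ then }(G_\sigma-G_{\sigma'})F\text{ is an $A$-solution in }U.
\end{equation}
Two tensors are compared through the quantities
$$d_*(\sigma,\sigma')=\|G_\sigma-G_{\sigma'}\|_{L^2(B_*)\to L^2(B_*)},\qquad
d_U(\sigma,\sigma')=\|K_\sigma-K_{\sigma'}\|_{L^2(U)\to L^2(U)}.$$
If $f,f'\in L^2(B_*)$, $u=G_\sigma f$ and $u'=G_{\sigma'}f'$, then by \eqref{ident1}
\begin{equation}\label{ident2}
\langle f,(G_{\sigma'}-G_\sigma)f'\rangle=\int_\Omega(\sigma-\sigma')\E u\cdot\E u'=(\Lambda_\sigma-\Lambda_{\sigma'})(u,u').
\end{equation}
Therefore, for $\sigma,\sigma'\in\M$,
\begin{equation}\label{distances}
c\,d_{B_{r_*/2}(x_*)}(\sigma,\sigma')\leq d_*(\sigma,\sigma')\leq C\|\Lambda_\sigma-\Lambda_{\sigma'}\|.
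\end{equation}
For the first inequality, use \eqref{difference} and the Caccioppoli inequality in $B_*$, pass to the adjoint, and use them again.

We also recall the energy inequalities of \cite{KSS,Ike98}.

\begin{lem}\label{monlem}
For tensors $\sigma,\sigma'$, $F\in V'$ and $Z=\E G_{\sigma'}F$, we have
\begin{equation}\label{mon}
\int(\sigma'-\sigma'\sigma^{-1}\sigma')Z\cdot Z\leq\langle F,(G_{\sigma'}-G_\sigma)F\rangle\leq\int(\sigma-\sigma')Z\cdot Z.
\end{equation}
Moreover $\|\sigma'-\sigma'\sigma^{-1}\sigma'\|\leq C\|\sigma-\sigma'\|$, and $\sigma'-\sigma'\sigma^{-1}\sigma'\geq(\lambda_0/\lambda_1)(\sigma-\sigma')$ wherever $\sigma\geq\sigma'$.
\end{lem}

\begin{proof}
The number $\langle F,G_\sigma F\rangle$ is the maximum over $v\in V$ of $\int(2\sigma'Z\cdot\E v-\sigma\E v\cdot\E v)$. The choice $v=G_{\sigma'}F$ gives the upper bound, and maximizing the integrand pointwise gives the lower one. For the last two claims, diagonalize $(\sigma')^{-1/2}\sigma(\sigma')^{-1/2}$.
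\end{proof}

\subsection{Regularity and unique continuation}
The next theorem is due to Meyers \cite{Mey}. See \cite{Gro} for Lipschitz domains and \cite{HMW} for elasticity.

\begin{theorem}\label{meyers}
Let $U$ be a bounded Lipschitz domain. There exists $p_0>2$, depending on $U$, $\lambda_0$ and $\lambda_1$, with the following property. For $2\leq p\leq p_0$, any tensor $\sigma$ and any $F\in W^{-1,p}(U)$, the solution $u\in H^1_0(U)$ of $-\mathrm{div}(\sigma\E u)=F$ satisfies
$$\|u\|_{W^{1,p}(U)}\leq C(U,p,\lambda_0,\lambda_1)\|F\|_{W^{-1,p}(U)}.$$
\end{theorem}

We fix $p>2$ for which this holds in $\Omega$, in $\tO$ and in balls, and such that
$$\beta:=1/2-1/p<1/N.$$
Then $H^1\subset L^p$ and $L^2\subset W^{-1,p}$. If $u$ is a $\sigma$-solution in $B_1(z)$, we apply the theorem to a cutoff of $u-R$, with $R$ as in \eqref{korn}, and obtain
\begin{equation}\label{intmeyers}
\|\E u\|_{L^p(B_{1/2}(z))}\leq C\|\E u\|_{L^2(B_1(z))}.
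\end{equation}
Since tensors are uniformly bounded, H\"older's inequality yields, on any set $U$,
\begin{equation}\label{holder}
\|(\sigma-\sigma')Z\|_{L^2(U)}\leq C\|\sigma-\sigma'\|_{L^1(U)}^\beta\|Z\|_{L^p(U)}.
\end{equation}
Inserting \eqref{holder} and Theorem~\ref{meyers} in \eqref{ident2} and \eqref{ident1}, we get the counterpart of \cite[Theorem~3.4]{DDR}: for $\sigma,\sigma'\in\M$,
\begin{gather}
d_*(\sigma,\sigma')\leq C\|\sigma-\sigma'\|_{L^1}^\beta,\label{cont1}\\
|(\Lambda_\sigma-\Lambda_{\sigma'})(g,g')|\leq C\|\sigma-\sigma'\|_{L^1}^\beta\|\E g\|_{L^p}\|g'\|_V.\label{cont2}
\end{gather}

Unique continuation is used for regular tensors only.

\begin{theorem}\label{threespheres}
Let $A$ be regular, $W$ a bounded domain, and $U_0,U_1\Subset W$ nonempty open sets. There exist $C$ and $\alpha\in(0,1)$, depending on $A$ and these sets, such that for $y\in\R^N$, $0<r\leq1$ and any $A$-solution $w$ in $y+rW$,
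$$\|w\|_{L^2(y+rU_1)}\leq C\|w\|_{L^2(y+rU_0)}^\alpha\|w\|_{L^2(y+rW)}^{1-\alpha}.$$
The same inequality holds with $\E w$ in place of $w$.
\end{theorem}

\begin{proof}
Rescale to $r=1$, which does not increase the bounds on $A$. The first claim is the three spheres inequality iterated along a finite chain of balls, see \cite{ARRV} for case (C) and \cite{AM} for case (E). For the second, choose a Lipschitz domain $U$ with $U_0\cup U_1\Subset U\Subset W$, and take $R$ as in \eqref{korn} for a ball in $U_0$. Apply the first claim in $U$ to $w-R$, on a neighborhood of $\overline{U_1}$, and then the Caccioppoli inequality.
\end{proof}

\begin{lem}\label{frames}
Let $A'$ be a regular or constant tensor. There are finitely many $A'$-solutions $v_i$, of class $C^1$ in a neighborhood of the closure of $\tO$, such that
$$\sum_iP\E v_i(x)\cdot\E v_i(x)\geq\|P\|\quad\text{for all }x\in\tO\text{ and all symmetric }P\geq0.$$
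\end{lem}

\begin{proof}
If $A'$ is constant we take linear fields. Otherwise, fix a large ball containing the closure of $\tO$, a point $x$ in this closure and a linear field $v$. By the energy and interior Schauder estimates, the $A'$-solution $v_\rho$ in $B_\rho(x)$ with boundary values $v$ satisfies $\E v_\rho(x)\to\E v$ as $\rho\to0$. Unique continuation implies the classical Runge property \cite{Lax}. Thus $v_\rho$ is a limit of solutions in the large ball, in $L^2$ near $x$, hence in $C^1$ near $x$. So there are solutions $v_i$ in the large ball such that the $\E v_i$ span $\X$ near $x$. By compactness and normalization, finitely many of them satisfy $\sum_i|\E v_i\cdot\xi|^2\geq|\xi|^2$ on $\tO$ for all $\xi\in\X$. The claim follows by diagonalizing $P$.
\end{proof}

\subsection{Admissible inclusions}
Fix $r_0>0$ and $J\geq1$. Given a compact set $D\subset\Omega$, we write
$$O=\tO\setminus D,\qquad\delta(x)=\dist(x,\R^N\setminus O),\qquad O_h=\{x:\ \delta(x)>h\}.$$

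\begin{defi}\label{admissible}
A nonempty compact set $D\subset\Omega$ is \emph{admissible} if $\dist(D,\partial\Omega)\geq r_0$ and $O$ is a John domain with center $x_*$ and constant $J$. That is, for any $x\in O$ there is a curve $\gamma:[0,\ell]\to O$, parametrized by arc length, with
$$\gamma(0)=x,\qquad\gamma(\ell)=x_*,\qquad\delta(\gamma(t))\geq t/J\quad\text{for all }t.$$
\end{defi}

\begin{lem}\label{layer}
There exists $s\in(0,1]$, depending on $J$ and $N$, such that $|O\setminus O_h|\leq Ch^s$ for any admissible $D$ and any $h>0$.
\end{lem}

\begin{proof}
We recall the standard argument. Let $m(h)=|O\setminus O_h|$ and $3h\leq r_*$. The curve of any $x\in O\setminus O_h$ contains a point $y$ with $\delta(y)=3h$, and $|x-y|\leq3Jh$. Hence $B_h(y)\subset B_{4Jh}(x)\cap(O_h\setminus O_{4h})$. Vitali's covering lemma gives $m(h)\leq C(m(4h)-m(h))$, with $C=C(J,N)$. We conclude by iterating $m(h)\leq\frac{C}{C+1}m(4h)$.
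\end{proof}

We now attach a chain of balls to a point $x\in O$ and its curve $\gamma$. Considering separately $t\leq\delta(x)/2$ and $t\geq\delta(x)/2$, we find
\begin{equation}\label{cigar}
\delta(\gamma(t))\geq(\delta(x)+t)/(3J).
\end{equation}
So we can fix $\tau\in(0,1/2)$, depending on the a priori data only, such that
\begin{equation}\label{radii}
\rho(t):=\tau(\delta(x)+t)\leq\tfrac1{16}\min\{\delta(\gamma(t)),r_0,r_*,1\}.
\end{equation}
Given $\bar t\in[0,\ell]$, set $t_0=\ell$ and $t_{j+1}=\max\{t_j-\rho(t_j),\bar t\}$, and stop at the first $n$ with $t_n=\bar t$. Let $y_j=\gamma(t_j)$ and $\rho_j=\rho(t_j)$. Then $y_0=x_*$, $|y_{j+1}-y_j|\leq\rho_j$ and $\rho_{j+1}\leq\rho_j$, so that
\begin{equation}\label{nested}
B_{\rho_{j+1}}(y_{j+1})\subset B_{2\rho_j}(y_j),\qquad B_{2\rho_{j+1}}(y_{j+1})\subset B_{4\rho_j}(y_j).
\end{equation}
Except at the last step $\rho_{j+1}=(1-\tau)\rho_j$, and all radii are at least $\tau\delta(x)$. Hence, for any $\alpha\in(0,1)$, with $c$ and $b$ depending also on $\alpha$,
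\begin{equation}\label{length}
\sum_{j=0}^n\rho_j^N\leq C,\qquad\alpha^{n+1}\geq c\,\delta(x)^b.
\end{equation}

\begin{lem}\label{linear}
Let $D$ be admissible and $0<h,\varepsilon\leq1$. Let $w\in V$ be an $A$-solution in $O_h$ with $\|w\|_{L^2(\tO)}\leq1$ and $\|w\|_{L^2(B_*)}\leq\varepsilon$. Then
$$\|w\|_{H^1(O_{6Jh})}\leq Ch^{-C}\varepsilon^{ch^b}.$$
\end{lem}

\begin{proof}
Let $x\in O_{6Jh}$ and take the chain with $\bar t=0$. By \eqref{cigar} and \eqref{radii}, the balls $B_{8\rho_j}(y_j)$ lie in $O_h$. Theorem~\ref{threespheres} and \eqref{nested} give
$$\|w\|_{L^2(B_{\rho_{j+1}}(y_{j+1}))}\leq C\|w\|_{L^2(B_{\rho_j}(y_j))}^\alpha.$$
By \eqref{length} and the Caccioppoli inequality, $\|w\|_{H^1(B_{\tau h}(x))}\leq Ch^{-1}\varepsilon^{ch^b}$. At most $Ch^{-N}$ such balls are needed to cover $O_{6Jh}$.
\end{proof}

\section{Propagation of smallness for the coefficient}\label{propsec}

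We first construct fields that are generated near the origin, are prescribed on a nearby ball and are small farther away. The duality argument follows \cite{RS}. In the next lemma $A$ stands for $A(y+r\,\cdot)$, and the constants do not depend on $y\in\R^N$ and $r\in(0,1]$.

\begin{lem}\label{runge}
Let $2\leq|z|\leq4$ and let $v$ be an $A$-solution in $B_1(z)$ with $\|\E v\|_{L^2(B_1(z))}\leq C$. For any $t\in(0,1]$ there exists $u\in H^1_0(B_8)$ which is an $A$-solution in $\mathcal R=\{3/4<|x|<7\}$ and satisfies
\begin{equation}\label{rungeest}
\|\E u-\E v\|_{L^2(B_{1/16}(z))}+\|\E u\|_{L^2(B_8\setminus B_6)}\leq Ct,\qquad\|\E u\|_{L^2(B_8)}\leq Ct^{-\nu}.
\end{equation}
In case \textnormal{(E)}, if $A$ is constant and $v=\nabla(x_1x_2)$, we may also require $\mathrm{div}\,u=0$ in $\mathcal R$.
\end{lem}

\begin{proof}
After subtracting a rigid field, $\|v\|_{H^1(B_1(z))}\leq C$. Let $K$ be the operator $K_A$ for the domain $B_8$ in place of $\tO$, and set
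$$S=B_{1/8}(z)\cup(B_8\setminus B_5),\qquad U_1=B_{1/2}(z)\setminus\overline{B_{1/4}(z)}.$$
Take $\chi\in C^\infty_0(B_{1/2}(z))$ equal to $1$ on $B_{1/4}(z)$. Given $\psi\in L^2(S,\X)$, write $K\psi=\E w$ with $w\in H^1_0(B_8)$. For any rigid field $R$, the equations for $w$ and $v$ give
$$\int_S\psi\cdot\E(\chi v)=\int\Big(A\E w\cdot\E(\chi v)-A\E v\cdot\E(\chi(w-R))\Big).$$
The last integrand vanishes outside $\overline{U_1}$. By \eqref{korn}, the integral is bounded by $C\|\E w\|_{L^2(U_1)}$. Now $w$ is an $A$-solution in the connected set $B_5\setminus\overline{B_{1/8}(z)}$. Theorem~\ref{threespheres} and Young's inequality yield
$$\Big|\int_S\psi\cdot\E(\chi v)\Big|\leq C\|K\psi\|_{L^2(B_{1/2})}^\alpha\|\psi\|_{L^2}^{1-\alpha}\leq t\|\psi\|_{L^2}+Ct^{-\nu}\|K\psi\|_{L^2(B_{1/2})}.$$
By the Hahn--Banach theorem there are $e\in L^2(S,\X)$ and $\varphi\in L^2(B_{1/2},\X)$, with $\|e\|_{L^2}\leq t$ and $\|\varphi\|_{L^2}\leq Ct^{-\nu}$, such that
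$$\int_S\psi\cdot\E(\chi v)=\int_S\psi\cdot e+\int K\psi\cdot\varphi\quad\text{for all }\psi.$$
Since $K$ is self-adjoint, $K\varphi=\E(\chi v)-e$ on $S$. The field $u\in H^1_0(B_8)$ with $\E u=K\varphi$ is thus an $A$-solution in $B_8\setminus\overline{B_{1/2}}$. It satisfies \eqref{rungeest} even with $B_{1/8}(z)$ and $B_8\setminus B_5$ in place of the smaller sets.

For the last claim, apply this stronger conclusion to the Laplacian and to the function $x_1x_2$, and call $f$ the resulting scalar function. Take $\chi_0\in C^\infty_0(B_8\setminus\overline{B_{1/2}})$ equal to $1$ on $\mathcal R$, and set $u=\chi_0\nabla f$. In $\mathcal R$ this field is harmonic and divergence free, hence it solves any isotropic system with constant moduli. Interior estimates for harmonic functions give \eqref{rungeest}.
\end{proof}

The following theorem is the main step of the paper.

\begin{theorem}\label{stepthm}
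Let $\sigma,\sigma_0\in\M$, $0<r\leq1$ and $B_{8r}(y)\subset\tO$. Assume that $\sigma_0=A$ in $B_{8r}(y)$ and that $\sigma$ is one-sided with respect to $A$ on this ball. Assume also that, for some $\varepsilon>0$,
$$\sigma=A\text{ in }B_{2r}(y)\qquad\text{and}\qquad d_{B_r(y)}(\sigma,\sigma_0)\leq\varepsilon.$$
Let $\ts$ be equal to $A$ in $B_{4r}(y)$ and to $\sigma$ elsewhere. Then
$$r^{-N}\|\sigma-\ts\|_{L^1}+d_{B_{2r}(y)}(\ts,\sigma_0)\leq C\varepsilon^\alpha.$$
\end{theorem}

\begin{proof}
The left-hand side is bounded, so we may assume $\varepsilon\leq1$. The quantities $d_U$ are invariant under translations and dilations, and no constant below depends on $\tO$ after rescaling. Hence we take $y=0$ and $r=1$.

\emph{Step 1: sources in $B_1$.} Let $u$ be a field given by Lemma~\ref{runge}, extended by zero. We claim that there is $\varphi\in L^2(B_1,\X)$ with
\begin{equation}\label{source}
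\|\varphi\|_{L^2}\leq Ct^{-\nu},\qquad\|K_{\sigma_0}\varphi-\E u\|_{L^2(\tO)}\leq Ct.
\end{equation}
Let $\chi_1+\chi_2+\chi_3=1$ be a smooth partition of unity subordinate to $B_1$, $\mathcal R$ and $\{|x|>6\}$. For $\zeta\in V$, let $R$ be its $L^2(B_1)$-projection on rigid fields. Then
$$\int\sigma_0\E u\cdot\E\zeta=\sum_{i=1}^3\int_{B_8}A\E u\cdot\E(\chi_i(\zeta-R)).$$
The second term vanishes. By \eqref{korn} and \eqref{rungeest}, the third is bounded by $Ct\|\zeta\|_V$. The first is a linear functional of $\zeta$ bounded by $Ct^{-\nu}\|\E\zeta\|_{L^2(B_1)}$, so it equals $\int_{B_1}\varphi\cdot\E\zeta$ for some $\varphi$ with $\|\varphi\|_{L^2}\leq Ct^{-\nu}$. Testing with $\zeta=u-G_{\sigma_0}\E^*\varphi$ proves \eqref{source}.

\emph{Step 2: the $L^1$ estimate.} Set $Z=K_{\sigma_0}\varphi$ and apply \eqref{mon} with $\sigma'=\sigma_0$ and $F=\E^*\varphi$. The middle term is at most $C\varepsilon t^{-2\nu}$ in absolute value. By \eqref{source}, the complement of $B_8$ contributes $O(t^2)$ to each integral.

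Suppose that (a) of Definition~\ref{sided} holds, and let $P=\pm(\sigma-A)\geq0$. We use the lower bound in \eqref{mon} for the sign $+$ and the upper bound for the sign $-$. In both cases
$$\int_{B_8}PZ\cdot Z\leq C(t^2+\varepsilon t^{-2\nu}).$$
Since $\|Z-\E v\|_{L^2(B_{1/16}(z))}\leq Ct$, the same bound holds for the integral of $P\E v\cdot\E v$ over $B_{1/16}(z)$. We let $v$ run through the rescaled solutions $r^{-1}v_i(y+r\,\cdot)$ of Lemma~\ref{frames} for $A$, and sum. This gives
\begin{equation}\label{localL1}
\int_{B_{1/16}(z)}\|\sigma-A\|\leq C(t^2+\varepsilon t^{-2\nu}).
\end{equation}

Suppose instead that (b) holds. We take $v=\nabla(x_1x_2)$ and $u$ divergence free in $\mathcal R$, so that $\|\tr Z\|_{L^2(B_8\setminus B_2)}\leq Ct$. On $B_8$, the maps $\sigma-A$ and $A-A\sigma^{-1}A$ preserve the orthogonal splitting of $\X$ into multiples of $I$ and trace free matrices. They vanish in $B_2$, so the multiples of $I$ contribute $O(t^2)$ to \eqref{mon}. On trace free matrices they act as $2(\mu_\sigma-\mu_A)$ and $2\mu_A(\mu_\sigma-\mu_A)/\mu_\sigma$. Denoting by $Z^\circ$ the trace free part of $Z$, we obtain
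$$\int_{B_8}|\mu_\sigma-\mu_A|\,|Z^\circ|^2\leq C(t^2+\varepsilon t^{-2\nu}).$$
As $\E v$ is a nonzero constant trace free matrix, \eqref{localL1} follows again.

We choose $t=\varepsilon^{1/(2+2\nu)}$ and cover $\{2\leq|x|\leq4\}$ by finitely many balls $B_{1/16}(z)$. Thus $\|\sigma-\ts\|_{L^1}\leq C\varepsilon^{1/(1+\nu)}$.

\emph{Step 3: replacing the coefficient.} For $\varphi\in L^2(B_1,\X)$, the field $G_{\ts}\E^*\varphi$ is a $\ts$-solution in $B_8\setminus\overline{B_1}$. By \eqref{intmeyers},
$$\|K_{\ts}\varphi\|_{L^p(B_4\setminus B_2)}\leq C\|\varphi\|_{L^2}.$$
Since $\sigma=\ts$ outside $B_4\setminus B_2$, we infer from \eqref{resolvent} and \eqref{holder} that
$$d_{B_1}(\ts,\sigma_0)\leq\varepsilon+C\|\sigma-\ts\|_{L^1}^\beta\leq C\varepsilon^{\beta/(1+\nu)}.$$

\emph{Step 4: doubling the ball.} Let $T=K_{\ts}-K_{\sigma_0}$. By \eqref{difference}, each $T\varphi$ has the form $\E w$ with $w$ an $A$-solution in $B_4$. So Theorem~\ref{threespheres} gives, for any set $U$,
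$$\|T\|_{L^2(U)\to L^2(B_2)}\leq C\|T\|_{L^2(U)\to L^2(B_1)}^\alpha.$$
We use this with $U=B_1$, pass to the adjoint, and use it with $U=B_2$. The result is $d_{B_2}(\ts,\sigma_0)\leq Cd_{B_1}(\ts,\sigma_0)^{\alpha^2}$, which completes the proof.
\end{proof}

\begin{prop}\label{chainprop}
Let $D$ be admissible, and let $\sigma,\sigma_0\in\M$ satisfy $\sigma_0=A$ in $O$ and $d_*(\sigma,\sigma_0)\leq\varepsilon\leq1$, with $\varepsilon>0$. Let $x\in O$, let $\gamma$ be its curve and let $\bar t\in[0,\ell]$. If $\sigma$ is one-sided with respect to $A$ on each ball $B_{8\rho(t)}(\gamma(t))$, $\bar t\leq t\leq\ell$, then
$$\int_{B_{\tau\delta(x)}(\gamma(\bar t))}\|\sigma-A\|\leq C\varepsilon^{c\delta(x)^b}.$$
The sign may depend on the ball.
\end{prop}

\begin{proof}
Set $\sigma^{(0)}=\sigma$. For $j=0,\ldots,n$, obtain $\sigma^{(j+1)}$ from $\sigma^{(j)}$ by replacing it with $A$ on $B_{4\rho_j}(y_j)$. All these tensors are one-sided on the balls of the statement, and these balls lie in $O$. We claim that
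$$\sigma^{(j)}=A\text{ in }B_{2\rho_j}(y_j),\qquad d_{B_{\rho_j}(y_j)}(\sigma^{(j)},\sigma_0)\leq\varepsilon_j,$$
where $\varepsilon_0=C\varepsilon$ and $\varepsilon_{j+1}=C\varepsilon_j^\alpha$. For $j=0$ this follows from \eqref{radii} and \eqref{distances}. The inductive step is Theorem~\ref{stepthm} together with \eqref{nested}. That theorem also gives $\|\sigma^{(j+1)}-\sigma^{(j)}\|_{L^1}\leq\rho_j^N\varepsilon_{j+1}$.

The recursion implies $\varepsilon_j\leq C\varepsilon^{\alpha^j}$ with $C$ independent of $j$. By \eqref{length},
$$\|\sigma-\sigma^{(n+1)}\|_{L^1}\leq C\varepsilon^{\alpha^{n+1}}\leq C\varepsilon^{c\delta(x)^b}.$$
It remains to note that $\sigma^{(n+1)}=A$ on $B_{\tau\delta(x)}(\gamma(\bar t))$.
\end{proof}

\section{The stability results}\label{stabsec}

In this section $0<\varepsilon\leq1/2$. We state the results under the hypothesis $d_*(\sigma,\sigma')\leq\varepsilon$. By \eqref{distances} they also hold, with a different constant, when $\|\Lambda_\sigma-\Lambda_{\sigma'}\|\leq\varepsilon$.

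We start with two inclusions made of unknown materials. Fix $q\geq N$.

\begin{theorem}\label{hausthm}
For $j=1,2$, let $D_j$ be admissible and let $\sigma_j\in\M$ be equal to $A$ outside $D_j$. Assume that, for any $z\in\partial D_j$, $\sigma_j$ is one-sided with respect to $A$ on $B_{r_0}(z)$ and
\begin{equation}\label{mass}
\int_{B_r(z)}\|\sigma_j-A\|\geq\kappa r^q\quad\text{for }0<r\leq r_0.
\end{equation}
If $d_*(\sigma_1,\sigma_2)\leq\varepsilon$, then
$$d_H(D_1,D_2)+d_H(\partial D_1,\partial D_2)\leq C|\log\varepsilon|^{-\eta}.$$
\end{theorem}

\begin{proof}
Let $x\in D_1\setminus D_2$, and let $\delta$, $\gamma$ and $\rho$ refer to $D=D_2$. Then
$$\delta(x)\geq\min\{r_0,\dist(x,D_2)\}\geq c\dist(x,D_2).$$
Let $\bar t$ be the largest $t$ with $\gamma(t)\in D_1$, so that $\gamma(\bar t)\in\partial D_1$. For $t\geq\bar t$ the ball $B_{8\rho(t)}(\gamma(t))$ meets the complement of $D_1$. If it misses $D_1$, then $\sigma_1=A$ on it. Otherwise it contains a point $z\in\partial D_1$ and, by \eqref{radii}, it lies in $B_{r_0}(z)$. In either case $\sigma_1$ is one-sided there. Proposition~\ref{chainprop} and \eqref{mass} give
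$$\kappa(\tau\delta(x))^q\leq C\varepsilon^{c\delta(x)^b}.$$
Taking logarithms, $\delta(x)^b|\log\varepsilon|\leq C/\delta(x)$. Hence $\dist(x,D_2)\leq C|\log\varepsilon|^{-1/(b+1)}$. Exchanging the indices, we obtain the bound on $d_H(D_1,D_2)$.

Now let $x\in\partial D_1$ and $d=\dist(x,\partial D_2)>0$. If $x\notin D_2$, then $d\leq d_H(D_1,D_2)$. Otherwise $B_d(x)\subset D_2$. In this case consider the curve, relative to $D_1$, of a point of $B_{d/2}(x)\setminus D_1$. It has to leave $B_d(x)$. Its point of parameter $d/2$ lies in $D_2$, at distance at least $d/(2J)$ from $D_1$. Thus $d\leq2Jd_H(D_1,D_2)$, and we conclude by symmetry.
\end{proof}

\begin{exam}\label{lipexample}
Let $D$ be the closure of a Lipschitz open set, with $\dist(D,\partial\Omega)\geq r_0$ and $\Omega\setminus D$ connected. Then $O$ is a bounded Lipschitz domain. Hence it is a John domain, with $J$ controlled by $\tO$, $B_*$, $r_0$ and the Lipschitz character of $D$. If $\|\sigma-A\|\geq c$ in $D$ near $\partial D$, then \eqref{mass} holds with $q=N$. This proves \eqref{intro1}, also when the two inclusions have different and unknown conductivities.

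Any two distinct homogeneous isotropic elastic materials are covered as well, with constants depending on the pair. Indeed, (a) of Definition~\ref{sided} holds if the shear moduli agree, and (b) holds for small $\kappa$ if they do not. The hypotheses also allow fractal inclusions such as the von Koch snowflake. With $q>N$ they allow outward cusps, and coefficients that have no jump across $\partial D$.
\end{exam}

We now drop every geometric assumption on the competitor. For the rest of the section we assume the following.
\begin{itemize}
\item[(H)] $D$ is admissible, $\sigma,\sigma_0\in\M$, $\sigma_0=A$ in $O$ and $d_*(\sigma,\sigma_0)\leq\varepsilon$. Moreover, $\sigma$ is one-sided with respect to $A$ on each ball of radius at most $r_0$ contained in $O$.
\end{itemize}
A nonempty compact set $D'\subset D$ is a \emph{piece} of $D$ if $D'=D$ or $\dist(D',D\setminus D')\geq r_0$. We let $0<h\leq h_0:=\min\{1,r_0/(48J)\}$, and we denote by $\omega$ any quantity of the form
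$$\omega=Ch^{-C}\varepsilon^{ch^b}.$$
Note that $Ch^{-C}\min\{1,\omega\}^{ch^b}$ is again bounded by a quantity of this form.

\begin{lem}\label{innerlem}
Under \textnormal{(H)} we have
\begin{equation}\label{outer}
\|\sigma-A\|_{L^1(O_h)}\leq\omega.
\end{equation}
Let $D'$ be a piece of $D$ on which $\sigma_0=\Ain$. Let $v$ be a Lipschitz field with $\|\E v\|_{L^\infty}\leq1$, supported in $\{\dist(\cdot,D')\leq r_0/2\}$, which is an $\Ain$-solution in $U=\{\dist(\cdot,D')<12Jh\}$. Then both integrals
\begin{equation}\label{inner}
\int_{D'}(\Ain-\sigma)\E v\cdot\E v,\qquad\int_{D'}(\Ain-\Ain\sigma^{-1}\Ain)\E v\cdot\E v
\end{equation}
are bounded from above by $Ch^s+\omega$.
\end{lem}

\begin{proof}
Cover $O_h$ by at most $Ch^{-N}$ balls $B_{\tau h}(x)$ with $x\in O_h$. Proposition~\ref{chainprop}, with $\bar t=0$, gives \eqref{outer}.

Let $\ts$ be equal to $A$ in $O_h$ and to $\sigma$ elsewhere. By \eqref{cont1} and \eqref{outer}, $d_*(\ts,\sigma_0)\leq\omega$. By \eqref{difference}, the range of $T=G_{\ts}-G_{\sigma_0}$ consists of $A$-solutions in $O_h$.

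Let $\sigma'$ be equal to $\Ain$ in $U$ and to $\sigma_0$ elsewhere, and put $F=\E^*(\sigma'\E v)$. Then $G_{\sigma'}F=v$ and $\|F\|_{V'}\leq C$. The support of $F$ lies in
$$\{12Jh\leq\dist(\cdot,D')\leq r_0/2\}\subset\{\delta\geq12Jh\}.$$
Using a cutoff function, we get $|\langle F,w\rangle|\leq Ch^{-1}\|w\|_{H^1(O_{6Jh})}$ for all $w\in V$.

We apply Lemma~\ref{linear} to a fixed multiple of $Tf$, where $f$ is a unit vector of $L^2(B_*)$, and obtain $|\langle F,Tf\rangle|\leq\omega$. By the symmetry of $T$, this says that $\|TF\|_{L^2(B_*)}\leq\omega$. A second application of Lemma~\ref{linear}, now to $TF$, gives $|\langle F,TF\rangle|\leq\omega$.

The tensors $\sigma'$ and $\sigma_0$ differ only on $U\setminus D'$, which has measure at most $Ch^s$ by Lemma~\ref{layer}. Hence Lemma~\ref{monlem} gives $|\langle F,(G_{\sigma'}-G_{\sigma_0})F\rangle|\leq Ch^s$, and so
$$|\langle F,(G_{\sigma'}-G_{\ts})F\rangle|\leq Ch^s+\omega.$$
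Finally we apply \eqref{mon} to the pair $\ts,\sigma'$, with $Z=\E v$. On the support of $v$ these tensors agree outside $U$. The set $U\setminus D'$ contributes $O(h^s)$. On $D'$ we have $\ts=\sigma$ and $\sigma'=\Ain$. The two inequalities in \eqref{mon} therefore bound the two integrals in \eqref{inner}.
\end{proof}

\begin{theorem}\label{mainthm}
Under \textnormal{(H)} we have
$$\|\sigma-\sigma_0\|_{L^1(\Omega\setminus D)}\leq C|\log\varepsilon|^{-\eta}.$$
If $D'$ is a piece of $D$ on which $\sigma_0=\Ain$ and $\sigma$ is one-sided with respect to $\Ain$, then also
$$\|\sigma-\sigma_0\|_{L^1(D')}\leq C|\log\varepsilon|^{-\eta}.$$
\end{theorem}

\begin{proof}
By \eqref{outer} and Lemma~\ref{layer}, the first norm is at most $Ch^s+\omega$.

For the second, take a cutoff function $\chi$ with $|\nabla\chi|\leq C$, equal to $1$ within distance $r_0/4$ of $D'$ and to $0$ beyond distance $r_0/2$. In case (a) of Definition~\ref{sided}, apply Lemma~\ref{innerlem} to fixed multiples of $\chi v_i$, where the $v_i$ are given by Lemma~\ref{frames} for $\Ain$. We use the first integral in \eqref{inner} if $\sigma\leq\Ain$. If $\sigma\geq\Ain$ we use the second, together with Lemma~\ref{monlem}. Summing over $i$ gives
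$$\|\sigma-\Ain\|_{L^1(D')}\leq Ch^s+\omega.$$
In case (b) we take a multiple of $\chi\nabla(x_1x_2)$. The integrands in \eqref{inner} are then positive constant multiples of $\mu_{\Ain}-\mu_\sigma$ and $(\mu_\sigma-\mu_{\Ain})/\mu_\sigma$, and the same bound follows.

Let $b$ be the exponent in the final $\omega$ and choose $h=|\log\varepsilon|^{-1/(2b)}$. If $h\leq h_0$, then $\omega=Ch^{-C}\exp(-ch^{-b})\leq Ch$, and the theorem holds with $\eta=s/(2b)$. If $h>h_0$, it holds after enlarging $C$.
\end{proof}

We say that $A$ and $\Ain$ are \emph{compatible} if $\|\Ain-A\|\geq\kappa$ in $\Omega$ and one of the following holds: $\Ain\geq A$ in $\Omega$; $\Ain\leq A$ in $\Omega$; or we are in case (E) and both tensors are constant and isotropic. For a measurable $\theta:\Omega\to[0,1]$, extended by zero, we set
$$\sigma[\theta]=A+\theta(\Ain-A)\in\M.$$

\begin{cor}\label{twophase}
Let $A$ and $\Ain$ be compatible and let $D$ be admissible. For any measurable $\theta:\Omega\to[0,1]$ with $d_*(\sigma[\theta],\sigma[\chi_D])\leq\varepsilon$, we have
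$$\|\theta-\chi_D\|_{L^1(\Omega)}\leq C|\log\varepsilon|^{-\eta}.$$
\end{cor}

\begin{proof}
We have $\sigma[\theta]-A=\theta(\Ain-A)$ and $\sigma[\theta]-\Ain=(1-\theta)(A-\Ain)$. Hence, possibly with a smaller $\kappa$, $\sigma[\theta]$ is one-sided on $\Omega$ with respect to both tensors. Apply Theorem~\ref{mainthm} with $D'=D$.
\end{proof}

The choice $\theta=\chi_E$ gives \eqref{intro2}.

\section{The approximation result}\label{approxsec}

Let $A$ and $\Ain$ be compatible, let $D$ be admissible and set $\sigma_0=\sigma[\chi_D]$. We assume that $\tO$ is polyhedral. We fix a shape regular and quasi-uniform family of triangulations of $\tO$, of mesh size $H\in(0,1]$, whose constants are added to the a priori data. Let $X_H\subset V$ be the space of continuous piecewise linear fields.

The applied inputs $g_1,\ldots,g_n$ are the nodal basis functions of $X_H$ that do not vanish identically on $\partial\Omega$. Thus $n\leq CH^{1-N}$ and $\|\E g_i\|_{L^\infty}\leq C/H$. The measurements are numbers $m_{ij}$ such that
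$$|m_{ij}-\Lambda_{\sigma_0}(g_i,g_j)|\leq\varepsilon\quad\text{for }i,j=1,\ldots,n.$$
For the unknown we use a grid of cubes of side $h$. Let $\Theta_h$ be the set of functions $\theta:\Omega\to[0,1]$ that are constant on the intersection of $\Omega$ with each cube. Given a regularization coefficient $a\geq0$, we consider
$$\mathcal F(\theta)=\sum_{i,j=1}^n|\Lambda_{\sigma[\theta]}(g_i,g_j)-m_{ij}|^2+a|D\theta|(\Omega),\qquad\theta\in\Theta_h.$$
As in \cite{DDR}, the direct problem is assumed to be solved exactly. The functional $\mathcal F$ is continuous on a compact finite dimensional set, so it has a minimizer.

\begin{theorem}\label{discretethm}
For $0<\varepsilon\leq1/2$ choose
$$H=\varepsilon^{1/(4N+2)},\qquad0<h\leq\varepsilon^{1/(s\beta)},\qquad0\leq a\leq\varepsilon^2h.$$
Then any minimizer $\hat\theta$ of $\mathcal F$ satisfies
$$\|\hat\theta-\chi_D\|_{L^1(\Omega)}\leq C|\log\varepsilon|^{-\eta}.$$
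The same holds if the values of $\theta$ are restricted to $\{0,1\}$.
\end{theorem}

\begin{proof}
We follow the recovery argument of \cite{DDR}. Let $\theta_h$ be the characteristic function of the union of the cubes meeting $D$. Then $|D\theta_h|(\Omega)\leq C/h$ and, by Lemma~\ref{layer}, $\|\theta_h-\chi_D\|_{L^1}\leq Ch^s$. From \eqref{cont2} we get
$$\mathcal F(\hat\theta)\leq\mathcal F(\theta_h)\leq Cn^2\varepsilon^2H^{-4}.$$
So the form $L=\Lambda_{\sigma[\hat\theta]}-\Lambda_{\sigma_0}$ satisfies
\begin{equation}\label{matrix}
\Big(\sum_{i,j}|L(g_i,g_j)|^2\Big)^{1/2}\leq C\varepsilon H^{-N-1}.
\end{equation}

Let $f,f'$ be unit vectors of $L^2(B_*)$, and set $u=G_{\sigma[\hat\theta]}f$ and $u'=G_{\sigma_0}f'$. By Theorem~\ref{meyers} both are bounded in $W^{1,p}(\tO)$. The Scott--Zhang interpolant $g\in X_H$ of $u$, see \cite{SZ}, satisfies
$$\|u-g\|_{L^p}+H\|\nabla g\|_{L^p}\leq CH.$$
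On $\partial\Omega$ the field $u-g$ has the same trace as $w=(1-\dist(\cdot,\partial\Omega)/H)^+(u-g)$. The latter is bounded in $W^{1,p}$ and its support has measure at most $CH$. Hence $\|w\|_V\leq CH^\beta$. Moreover $g=\sum_ic_ig_i$ on $\partial\Omega$, with
$$\sum_i|c_i|^2\leq CH^{-N}\|g\|_{L^2}^2\leq CH^{-N}.$$
The same holds for $u'$. Since $L$ is bounded on $V$ and depends only on traces, \eqref{matrix} gives
$$|L(u,u')|\leq C(H^\beta+\varepsilon H^{-2N-1})\leq C\varepsilon^{\beta/(4N+2)}.$$
By \eqref{ident2} this bounds $d_*(\sigma[\hat\theta],\sigma_0)$. For small $\varepsilon$ we conclude by Corollary~\ref{twophase}, and for the remaining values by enlarging $C$.
\end{proof}

The value $a=0$ is allowed, so knowing the two materials already regularizes the problem. When the conductivities of the inclusion are unknown, the total variation selects the correct solution.

\begin{prop}\label{tvprop}
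In case \textnormal{(C)} with $A=1$, let $D$ be Lipschitz as in Example~\ref{lipexample}. Let $\sigma_0$ be equal to $1$ outside $D$ and to a constant $k_l>1$ on each connected component $D^l$ of $D$. If a scalar $\sigma\in BV(\Omega)\cap L^\infty(\Omega)$ satisfies
$$\sigma\geq1,\qquad\Lambda_\sigma=\Lambda_{\sigma_0},\qquad|D\sigma|(\Omega)\leq|D\sigma_0|(\Omega),$$
then $\sigma=\sigma_0$.
\end{prop}

\begin{proof}
After reducing $r_0$, each $D^l$ is a piece of $D$. Condition (H) holds for every $\varepsilon>0$, so $\sigma=1$ outside $D$ by Theorem~\ref{mainthm}.

At almost every $z\in\partial D^l$, the function $\sigma$ has an inner trace $\sigma^+(z)$, in the sense that $r^{-N}\int_{D\cap B_r(z)}|\sigma-\sigma^+(z)|\to0$ as $r\to0$. For small $r$ choose $y$ in an exterior cone at $z$, with $|y-z|=r$ and $\dist(y,D)\geq cr$. Let
$$v(x)=r^{N/2}(x_1-y_1)/|x-y|^N,$$
cut off outside a small neighborhood of $D^l$ that avoids $y$. We apply Lemma~\ref{innerlem} to a multiple of $v$, with $\Ain=k_l$, and let first $\varepsilon\to0$ and then $h\to0$. This gives
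$$\int_{D^l}(\sigma-k_l)|\nabla v|^2\geq0.$$
On $D^l$ the weight $|\nabla v|^2$ is comparable to $r^N(r+|x-z|)^{-2N}$. So its integral is bounded from above and from below, and $\int_{D^l}|\sigma-\sigma^+(z)||\nabla v|^2\to0$ as $r\to0$. We deduce that $\sigma^+(z)\geq k_l$. Consequently
$$|D\sigma|(\Omega)=|D\sigma_0|(\Omega)+|D\sigma|(\mathrm{int}\,D)+\sum_l\int_{\partial D^l}(\sigma^+-k_l)\,d\mathcal H^{N-1},$$
where the last two terms are nonnegative. They must vanish, so $\sigma=k_l$ in $D^l$.
\end{proof}

The discrete minimizers of \cite{FeR} converge, along subsequences, to a conductivity of least total variation among those with values in $[\lambda_0,\lambda_1]$ and with the exact data. If one takes scalar conductivities and $\lambda_0=1$, Proposition~\ref{tvprop} identifies this limit with $\sigma_0$ in every dimension.

\begin{rem}\label{finalremark}
We point out the limits of our results. One-sidedness cannot simply be omitted, since a change of variables supported in a small ball turns $A$ into a different anisotropic conductivity with the same data. Connectedness of the complement is part of Definition~\ref{admissible}, so we say nothing about nested interfaces. For elastic materials that are not ordered we need a homogeneous background, whereas \cite{MR} allows variable moduli for $C^{1,\alpha}$ inclusions. Finally, the logarithmic form of the estimates is optimal by \cite{DR}, but we do not determine the best exponent $\eta$.
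\end{rem}

\end{document}
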